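\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Series with noninteger harmonics]{Short proofs of the convergence
criteria for series with noninteger harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>0$ be noninteger and let $\{c_k\}$ be a nonincreasing sequence of
positive numbers, or a suitable general monotone sequence. Gabdullin proved
that $\sum_k c_k\sin k^{\alpha}x$ converges uniformly on bounded sets if and
only if $kc_k\to0$. We give a short self-contained proof which uses only
partial summation, integration by parts and the Cauchy--Schwarz inequality.
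We also give short proofs of his theorems on convergence away from the origin
and on the whole real line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha>0$. This note is about the uniform convergence of the series
\begin{equation}\label{sin}
\sum_{k=1}^{\infty}c_k\sin k^{\alpha}x
\end{equation}
and
\begin{equation}\label{cos}
\sum_{k=1}^{\infty}c_k\cos k^{\alpha}x .
\end{equation}
Suppose first that the $c_k$ are positive and nonincreasing. For $\alpha=1$,
the classical theorem of Chaundy and Jolliffe \cite{CJ} says that \eqref{sin}
converges uniformly exactly when $kc_k\to0$. K\k{e}ska \cite{Kes} treated
$\alpha=1/2$ and $\alpha=2$. Oganesyan \cite{Og} settled all integer $\alpha$,
and all $\alpha\in(0,2)$ on bounded sets. Gabdullin \cite{Gab} then dealt with
every noninteger $\alpha$. He allowed all sequences for which there are
constants $A,B>0$ with
\begin{equation}\label{A}
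c_k\leq Ac_l,\qquad k\geq l,
\end{equation}
and
\begin{equation}\label{B}
\sum_{k=l}^{2l-1}|c_k-c_{k+1}|\leq Bc_l,\qquad l\in\N.
\end{equation}
The second condition is Tikhonov's general monotonicity \cite{Tik}; note that
it forces $c_l\geq0$.

We reprove the three theorems of \cite{Gab} in full, and we keep their
numbering. The first concerns points away from the origin.

\begin{theorem}\label{th1}
Let $\alpha>0$ be noninteger, and assume \eqref{A} and \eqref{B}.

(a) There is $c(\alpha)\in(0,1)$, equal to $\alpha$ when $\alpha<1$, such that
if $\sum_kc_kk^{-c(\alpha)}<\infty$, then \eqref{sin} and \eqref{cos} converge
uniformly on every interval $[a,b]$ with $0<a<b$.

(b) If $\alpha<1$ and one of \eqref{sin}, \eqref{cos} converges at some
$x\neq0$, then $c_kk^{1-\alpha}\to0$.
\end{theorem}

The second is the main criterion.

\begin{theorem}\label{th2}
Let $\alpha>0$ be noninteger, and assume \eqref{A} and \eqref{B}. The series
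\eqref{sin} converges uniformly on every bounded subset of $\R$ if and only if
$kc_k\to0$.
\end{theorem}

The third shows that the answer changes on the whole line.

\begin{theorem}\label{th3}
Let $\alpha>0$ be rational and noninteger, and let the $c_k$ be positive and
nonincreasing. The series \eqref{sin} converges uniformly on $\R$ if and only
if $\sum_kc_k<\infty$.
\end{theorem}

In \cite{Gab}, Theorem \ref{th2} is reduced to small $x$ by means of Theorem
\ref{th1}. The cases $\alpha<1$ and $\alpha>1$ are then handled separately,
with up to three ranges of summation. Four results on exponential sums are
quoted: the first derivative test, van der Corput's approximation of a sum by
an integral, Weyl's bound, and Heath-Brown's bound \cite{HB}, which rests on
Vinogradov's mean value theorem.

Our proof quotes none of these and treats all $\alpha$ and $x$ together. The
point is that one does not need cancellation in every block $N\leq k<2N$. On
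such a block the $r$-th derivative of the phase has size $xN^{\alpha-r}$. We
use the first derivative whose size is at most $1$, so the order $r$ varies
with the block. A crude estimate (Lemma \ref{lemexp}) then gives cancellation
unless one of the numbers $xN^{\alpha-r}$ is comparable to $1$. As $N$ doubles,
each of these numbers runs through a geometric progression with ratio
$2^{\alpha-r}\neq1$. So there are boundedly many bad blocks, and the estimate
improves geometrically away from them.

The tools themselves are classical. Lemma \ref{lemexp} is a weak form of van
der Corput's derivative tests, proved by Weyl--van der Corput differencing
(compare \cite[Chapter 2]{GK}). Summing geometrically decaying bounds over
dyadic scales is a standard device for oscillatory singular integrals. The
nearest result for polynomial phases is that of Arkhipov and Oskolkov
\cite{AO}, and for a single fixed phase the convergence of
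$\sum_ke^{2\pi ik^{\alpha}}/k$ is derived from van der Corput's estimates in
\cite{KLW}. What we add is the uniform block estimate \eqref{key}, which
replaces the case analysis. The necessity arguments in Theorems \ref{th1} and
\ref{th2} are streamlined versions of those in \cite{Gab}. The only cost of
our approach is in the unspecified constant of Theorem \ref{th1}(a): our
$c(\alpha)$ is exponentially small for large $\alpha$, and is also small for
$\alpha>1$ near an integer, whereas Heath-Brown's bound gives a value of order
$\alpha^{-2}$.

For Theorem \ref{th3} we keep Gabdullin's idea of using the linear
independence of radicals. A Riesz product replaces his appeals to
Kronecker's theorem, the transcendence of $\pi$ and the asymptotic count of
square-free numbers.

\smallskip

Section \ref{sec2} contains two lemmas and a corollary. Theorems \ref{th1},
\ref{th2} and \ref{th3} are proved in Sections \ref{sec3}, \ref{sec4} and
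\ref{sec5}, which are independent of one another. In particular, Section
\ref{sec2} and Section \ref{sec4} form the entire proof of Theorem \ref{th2}.

\bigskip

\textbf{Notation.} Both $F\ll G$ and $G\gg F$ stand for $|F|\leq CG$, where the
constant $C$ may depend on $\alpha$, $A$, $B$ and on any parameters shown as
subscripts. The least integer not less than $y$ is $\lceil y\rceil$, and
$$
R=\lceil\alpha\rceil,\qquad \delta_r=4^{1-r},\qquad \delta=\delta_R .
$$
For a complex sequence $\{z_k\}$ and $N\in\N$ we put
$$
z^*(N)=\frac1N\max_{N\leq u<v\leq2N}\Big|\sum_{u\leq k<v}z_k\Big|,
$$
where $u$ and $v$ are integers.

\section{Auxiliary results}\label{sec2}

The first lemma removes the coefficients.

\begin{lem}\label{lemabel}
If \eqref{B} holds, then for any sequence $\{z_k\}$ and any $L\geq l\geq1$,
$$
\Big|\sum_{k=l}^Lc_kz_k\Big|\leq(1+B)\sum_{N=l,2l,4l,\ldots}Nc_N\,z^*(N).
$$
\end{lem}

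\begin{proof}
Cut the sum into blocks $N\leq k\leq M$, where $N=l,2l,4l,\ldots$ and
$M=\min(2N-1,L)$. On each block,
$$
\sum_{k=N}^Mc_kz_k=c_N\sum_{k=N}^Mz_k
+\sum_{u=N+1}^M(c_u-c_{u-1})\sum_{k=u}^Mz_k ,
$$
and by \eqref{B} this has modulus at most $(1+B)c_N\cdot Nz^*(N)$.
\end{proof}

The second lemma is the source of cancellation.

\begin{lem}\label{lemexp}
Let $r,N\in\N$, and let $u<v$ be integers with $v-u\leq N$. Let $f$ be a smooth
real function on $[u,v]$ such that $f^{(r)}$ is monotone and
$0<\lambda\leq|f^{(r)}|\leq\mu$. Then
$$
\Big|\sum_{u\leq n<v}e^{if(n)}\Big|\leq3N\eta^{\delta_r},
\qquad\text{where }\ \eta=\mu+\frac1{N\lambda}.
$$
\end{lem}

\begin{proof}
Call the sum $S$. We use induction on $r$. For $r=1$, each term $e^{if(n)}$
differs from $\int_n^{n+1}e^{if(t)}dt$ by at most $\mu$. Since $1/f'$ is
monotone and of constant sign, integration by parts gives
$$
\Big|\int_u^ve^{if(t)}dt\Big|
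\leq\frac2\lambda+\int_u^v\Big|\Big(\frac1{f'(t)}\Big)'\Big|\,dt
\leq\frac3\lambda .
$$
Hence $|S|\leq N\mu+3/\lambda\leq3N\eta$.

Let $r\geq2$. We may assume $\eta<1$, as $|S|\leq N$. Put
$H=\lceil\eta^{-1/2}\rceil$. Then $H\leq N$, because
$\eta\geq\lambda+1/(N\lambda)\geq N^{-1/2}$. Let $z_n=e^{if(n)}$ for
$u\leq n<v$, and $z_n=0$ for other $n$. We have
$HS=\sum_n(z_{n+1}+\dots+z_{n+H})$, with at most $2N$ nonzero summands. Applying
the Cauchy--Schwarz inequality and expanding the square, we get
\begin{equation}\label{cs}
H^2|S|^2\leq2N\sum_n|z_{n+1}+\dots+z_{n+H}|^2
\leq2N\Big(HN+H^2\max_{1\leq h<H}|S_h|\Big),
\end{equation}
where $S_h=\sum_{u\leq n<v-h}e^{ig_h(n)}$ and $g_h(t)=f(t+h)-f(t)$. If $S_h$ is
nonempty, then on $[u,v-h]$ the function
$$
g_h^{(r-1)}(t)=\int_0^hf^{(r)}(t+s)\,ds
$$
is monotone, with modulus between $h\lambda$ and $h\mu$. For $1\leq h<H$ we have
$h\mu+1/(Nh\lambda)\leq h\eta\leq\eta^{1/2}$, so the induction hypothesis gives
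$|S_h|\leq3N\eta^{\delta_{r-1}/2}=3N\eta^{2\delta_r}$. Also
$1/H\leq\eta^{1/2}\leq\eta^{2\delta_r}$. Thus \eqref{cs} yields
$|S|^2\leq8N^2\eta^{2\delta_r}$, which closes the induction.
\end{proof}

\begin{cor}\label{cor}
Let $\alpha>0$ be noninteger, $x>0$ and $z_k=e^{ik^{\alpha}x}$. For all
$N\in\N$ and $r=1,\ldots,R$,
$$
z^*(N)\ll(xN^{\alpha-r})^{\delta}+(xN^{\alpha-r+1})^{-\delta}.
$$
\end{cor}

\begin{proof}
The $r$-th derivative of $f(t)=t^{\alpha}x$ is
$\alpha(\alpha-1)\cdots(\alpha-r+1)t^{\alpha-r}x$. So Lemma \ref{lemexp} applies
on subintervals of $[N,2N]$, with $\lambda$ and $\mu$ constant multiples of
$xN^{\alpha-r}$. As $z^*(N)\leq1$, we may replace the exponent $\delta_r$ by
$\delta\leq\delta_r$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

\subsection{Proof of part (a)}

Let $x\in[a,b]$ and $z_k=e^{ik^{\alpha}x}$. We claim that, for all $N$ large in
terms of $\alpha$ and $b$,
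\begin{equation}\label{power}
z^*(N)\ll_{a,b}N^{-c(\alpha)}.
\end{equation}
For $\alpha>1$ this is Corollary \ref{cor} with $r=R$, if we take
$c(\alpha)=\delta\min(R-\alpha,\alpha-R+1)$.

For $\alpha<1$ the exponent $c(\alpha)=\alpha$ comes from the argument of
Kusmin and Landau. The numbers $\theta_k=((k+1)^{\alpha}-k^{\alpha})x$ decrease,
and $N^{\alpha-1}\ll_a\theta_k\leq1$ for $N\leq k<2N$ when $N$ is large. We have
$$
z_k=w_k(z_{k+1}-z_k),\qquad
w_k=\frac1{e^{i\theta_k}-1}=-\frac12-\frac i2\cot\frac{\theta_k}2 .
$$
On the block, the points $w_k$ move monotonically along a vertical line and
satisfy $w_k\ll_aN^{1-\alpha}$. So their total variation is
$\ll_aN^{1-\alpha}$, and partial summation gives \eqref{power}.

By \eqref{A}, $c_NN^{1-c(\alpha)}\leq2A\sum_{N/2<k\leq N}c_kk^{-c(\alpha)}$.
Hence Lemma \ref{lemabel} and \eqref{power} show that, for large $l$ and all
$L\geq l$,
$$
\sum_{k=l}^Lc_ke^{ik^{\alpha}x}\ll_{a,b}\sum_{k>l/2}c_kk^{-c(\alpha)} .
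$$
The right side tends to $0$ as $l\to\infty$. It remains to take real and
imaginary parts.

\subsection{Proof of part (b)}

By symmetry we may take $x>0$. For large $m\in\N$, let $I$ be the last interval
of the form $[2\pi j+\pi/6,\,2\pi j+\pi/3]$, $j\in\N$, contained in
$(0,m^{\alpha}x]$, and let $J=\{t>0:t^{\alpha}x\in I\}$. Since
$I\subset[m^{\alpha}x-3\pi,\,m^{\alpha}x]$, we have $J\subset[m/2,m]$ for large
$m$. There the derivative of $t^{\alpha}x$ is $\ll_xm^{\alpha-1}$, so the
interval $J$ contains $\gg_xm^{1-\alpha}$ integers. Both sine and cosine are at
least $1/2$ on $I$. By \eqref{A}, the terms of either series with $k\in J$
therefore add up to $\gg_xc_mm^{1-\alpha}$, and Cauchy's criterion finishes the
proof.

\section{Proof of Theorem \ref{th2}}\label{sec4}

Suppose that \eqref{sin} converges uniformly on $[0,1]$. At $x=m^{-\alpha}$,
condition \eqref{A} gives
$$
\sum_{m/2<k\leq m}c_k\sin k^{\alpha}x\geq\frac{\sin2^{-\alpha}}{2A}\,mc_m ,
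$$
so $mc_m\to0$ by Cauchy's criterion.

For the converse we prove that
\begin{equation}\label{goal}
\sum_{k=l}^Lc_k\sin k^{\alpha}x\ll\sup_{k\geq l}kc_k
\qquad\text{for }L\geq l\geq1,\quad|x|\leq l^{R-\alpha}.
\end{equation}
This suffices: since $R>\alpha$, the range of $x$ covers any given bounded set
once $l$ is large. We may assume $x>0$. Put $s_k=\sin k^{\alpha}x$ and
$\varphi(y)=\min(y,1/y)^{\delta}$ for $y>0$. We claim that
\begin{equation}\label{key}
s^*(N)\ll\sum_{r=0}^R\varphi(xN^{\alpha-r}),\qquad N\geq l.
\end{equation}
Indeed, $xN^{\alpha-R}\leq1$, so there is a least $r\in\{0,\ldots,R\}$ with
$xN^{\alpha-r}\leq1$. If $r=0$, then
$|s_k|\leq2^{\alpha}xN^{\alpha}\leq2^{\alpha}\varphi(xN^{\alpha})$ for $k<2N$.
If $r\geq1$, then $xN^{\alpha-r}\leq1<xN^{\alpha-r+1}$, and Corollary \ref{cor}
gives $s^*(N)\ll\varphi(xN^{\alpha-r})+\varphi(xN^{\alpha-r+1})$. This proves
\eqref{key}.

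Now fix $r$ and let $N=l,2l,4l,\ldots$. The numbers $xN^{\alpha-r}$ form a
geometric progression with ratio $2^{\alpha-r}$, which differs from $1$ because
$\alpha$ is not an integer. Summing separately over its terms that are at most
$1$ and those that exceed $1$, we obtain
$$
\sum_{N=l,2l,4l,\ldots}\varphi(xN^{\alpha-r})
\leq\frac2{1-2^{-\delta|\alpha-r|}} .
$$
By \eqref{key}, it follows that $\sum_{N=l,2l,4l,\ldots}s^*(N)\ll1$, uniformly
in $x$ and $l$. Lemma \ref{lemabel} now gives \eqref{goal}, and the theorem is
proved.

\section{Proof of Theorem \ref{th3}}\label{sec5}

Write $\alpha=p/q$ in lowest terms, so that $q\geq2$. Let $D$ be the set of
positive integers not divisible by $m^q$ for any integer $m\geq2$. The next
lemma is a case of Besicovitch's theorem \cite{Bes}; the proof by traces is
folklore.

\begin{lem}\label{lemind}
The numbers $n^{\alpha}$, $n\in D$, are linearly independent over $\Q$.
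\end{lem}

\begin{proof}
Let $n,n'\in D$ be distinct and $\rho=(n/n')^{\alpha}$. Some prime occurs in
$n/n'$ with an exponent not divisible by $q$, and $p$ is coprime to $q$. So
$\rho$ is irrational, say of degree $d\geq2$. Since $\rho^q\in\Q$, all
conjugates of $\rho$ have modulus $\rho$. Their product is rational, so
$\rho^d\in\Q$. Thus the minimal polynomial of $\rho$ is $X^d-\rho^d$, and $\rho$
has trace $0$ in every number field containing it. Given a finite relation
$\sum_na_nn^{\alpha}=0$ with $a_n\in\Q$, divide it by any one of its powers
$(n')^{\alpha}$ and take the trace. This gives $a_{n'}=0$.
\end{proof}

If $\sum_kc_k<\infty$, uniform convergence is clear. Conversely, suppose that
\eqref{sin} converges uniformly on $\R$. Then its partial sums $T_L(x)$ satisfy
$|T_L(x)|\leq K$ for some $K$ independent of $L$ and $x$. As in Sidon's
argument for lacunary series (see \cite[Chapter VI]{Zyg}), we test $T_L$
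against the Riesz product
$$
P(x)=\prod_{n\in D,\ n\leq L}(1+\sin n^{\alpha}x)\geq0 .
$$
Let $\langle F\rangle=\lim_{X\to\infty}X^{-1}\int_0^XF(x)\,dx$. When $P$ is
expanded in exponentials, the frequencies are the sums
$\sum_n\varepsilon_nn^{\alpha}$ with $\varepsilon_n\in\{0,\pm1\}$, and these are
distinct by Lemma \ref{lemind}. In particular $\langle P\rangle=1$. Every
$k\leq L$ equals $m^qn$ with $m\in\N$ and $n\in D$, and then
$k^{\alpha}=m^pn^{\alpha}$. By the lemma again, $\pm k^{\alpha}$ occur as
frequencies only if $m=1$. So $\langle P(x)\sin k^{\alpha}x\rangle$ equals $1/2$
if $k\in D$, and $0$ otherwise. Therefore
\begin{equation}\label{riesz}
\frac12\sum_{k\in D,\ k\leq L}c_k=\langle PT_L\rangle\leq K .
\end{equation}
Finally, monotonicity gives $c_{dn}\leq d^{-1}\sum_{d(n-1)<k\leq dn}c_k$ for all
$d,n\in\N$. Taking $d=m^q$ and summing, we get
$$
\sum_{k\notin D,\ k\leq L}c_k\leq\sum_{m\geq2}\frac1{m^q}\sum_{k\leq L}c_k
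\leq\frac34\sum_{k\leq L}c_k .
$$
Together with \eqref{riesz}, this gives $\sum_{k\leq L}c_k\leq8K$ for every $L$,
and so $\sum_kc_k<\infty$.

\end{document}
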